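\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\frm{\mathfrak{m}}
\def\frq{\mathfrak{q}}
\def\ep{\varepsilon}
\def\D{\Delta}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}
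\DeclareMathOperator{\coker}{coker}
\newcommand{\VolB}{\Vol_{\mathrm{BdFF}}}

\title{The volume of a normal singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boucksom, de Fernex and Favre proved that normal isolated singularities carry a volume which is monotone under finite morphisms and which detects log canonicity. We extend this theorem to all normal singularities in characteristic zero. The volume stays finite when the non-log-canonical locus has positive dimension, and it is positive exactly at the points to which the log canonical modification contracts a divisor. For $\Q$-Gorenstein varieties we determine when equality holds in the monotonicity inequality, and we deduce that every finite endomorphism lifts to the log canonical modification.

On isolated singularities that are not $\Q$-Gorenstein, our invariant may differ from that of Boucksom, de Fernex and Favre. An example shows that the above properties force this. We prove that the positivity of their invariant still bounds the degree of finite morphisms from any given normal singularity.
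\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The main theorem of \cite{BdFF} attaches a volume to each normal \emph{isolated} singularity. This number, which we denote by $\VolB$, extends Wahl's invariant of surface singularities \cite{Wahl}, and it is multiplied at least by the degree when one passes to a finite cover. The purpose of this paper is to remove the assumption that the singularity is isolated.

By a \emph{normal singularity} $(X,0)$ we mean the spectrum of an excellent normal local $\Q$-algebra of dimension at least two that has a dualizing complex. This covers algebraic, analytic and formal germs. It also covers the local ring of a normal variety at a scheme point $\xi$ of codimension at least two, whose volume we write $\Vol(X,\xi)$. At points of codimension at most one we set $\Vol(X,\xi)=0$. Finite morphisms are assumed to be surjective. If $\phi\colon(X,0)\to(Y,0)$ is finite, then $e(\phi)$ is its degree divided by the degree of the residue field extension, which for complex germs is simply its degree.

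\begin{thmA}
Every normal singularity $(X,0)$, isolated or not, has a \emph{volume} $\Vol(X,0)\in\R_{\ge0}$ with the following properties.
\begin{enumerate}
\item[(i)] If $\phi\colon(X,0)\to(Y,0)$ is finite, then
$$
\Vol(X,0)\ge e(\phi)\Vol(Y,0).
$$
This is an equality if $\phi$ is \'etale in codimension one.
\item[(ii)] For an isolated complex singularity, $\Vol(X,0)$ is Wahl's characteristic number if $\dim X=2$, and it is $\VolB(X,0)$ if $X$ is $\Q$-Gorenstein.
\item[(iii)] There are only finitely many points $\xi\in X$ with $\Vol(X,\xi)>0$. If $X$ is $\Q$-Gorenstein, there are none if and only if $X$ is log canonical (lc).
\item[(iv)] If $X$ has an lc modification $\mu\colon W\to X$, then $\Vol(X,0)>0$ if and only if $\mu^{-1}(0)$ contains a divisor.
\end{enumerate}
\end{thmA}

Recall that $\mu$ is an \emph{lc modification} if $(W,E)$ is lc and $K_W+E$ is $\mu$-ample, where $E$ is the reduced exceptional divisor. Odaka and Xu proved that every normal $\Q$-Gorenstein variety has one \cite{OX}.

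For isolated singularities, (i)--(iii) give back the statement of \cite[Theorem~A]{BdFF}. In general one has to look at all the points of $X$ in (iii). Indeed a product $S\times\C$ has the endomorphism $(s,z)\mapsto(s,z^2)$, so (i) forces its volume at the origin to vanish, however singular $S$ may be. On the other hand, by (iv) the volume sees more than the generic points of the non-lc locus. For instance, if $g_d$ and $g_{d+1}$ are general forms of degrees $d\ge4$ and $d+1$, then the hypersurface
$$
u\,g_d(x,y,z)+g_{d+1}(x,y,z)=0
$$
fails to be lc along the whole $u$-axis, and its volume at the origin is $(d-3)^3/(d+1)$.

\smallskip

These embedded points are what is needed to understand the equality case in (i). Given a finite morphism $\phi\colon X\to Y$ of normal varieties, we write $e_\xi(\phi)$ for the value of $e$ on the induced morphism of henselizations at $\xi$ and $\phi(\xi)$. The \emph{log-discrepancy divisor} of an lc modification is $A_{W/X}=K_W+E-\mu^*K_X$.

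\begin{thmB}
Let $\phi\colon X\to Y$ be a finite morphism of normal $\Q$-Gorenstein varieties, and let $W_X$, $W_Y$ be their lc modifications. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Vol(X,\xi)=e_\xi(\phi)\Vol(Y,\phi(\xi))$ for every $\xi\in X$;
\item[(b)] the ramification divisor of $\phi$ contains no point of positive volume;
\item[(c)] $\phi$ lifts to a finite morphism $\psi\colon W_X\to W_Y$ with $\psi^*A_{W_Y/Y}=A_{W_X/X}$.
\end{enumerate}
These conditions always hold when $X=Y$. In particular, every finite endomorphism of a normal $\Q$-Gorenstein variety lifts to a finite endomorphism of its lc modification.
\end{thmB}

Up to birational conjugacy, the finite endomorphisms of $\Q$-Gorenstein varieties are therefore all endomorphisms of lc pairs. We prove Theorem~B, and all of Theorem~A except (ii), for pairs.

Theorem~B should be compared with a result of Broustet and H\"oring \cite{BH}. They showed that each irreducible component of the non-lc locus is totally invariant under an iterate of the endomorphism and is not contained in the ramification divisor. This provides a lift near the generic points of that locus. To extend the lift over the special points one has to control the divisors contracted there, and this is what the volume does.

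\smallskip

On isolated singularities our volume is the one studied by Fulger \cite{Ful}, which can be smaller than $\VolB$ in the non-$\Q$-Gorenstein case. One would like Theorem~A to hold for an invariant that equals $\VolB$ on \emph{all} isolated singularities. This is impossible: in Example~\ref{eg:obstruction} we give an isolated singularity with $\VolB>0$ on which every invariant satisfying (i) and (iv) vanishes. Nevertheless, the positivity of $\VolB$ remains an obstruction to covers of large degree by non-isolated singularities.

\begin{thmC}
Let $(X,0)$ be any normal singularity, and let $(Y,0)$ be a normal isolated complex singularity with $\VolB(Y,0)>0$. Then $e(\phi)$ is bounded as $\phi$ ranges over the finite morphisms $(X,0)\to(Y,0)$.
\end{thmC}

For example, an isolated singularity that is finitely covered by a product $S\times\C$ has $\VolB=0$, for any normal germ $S$.
$$
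***
$$
Let us describe the construction. Take a log resolution $\pi\colon X_\pi\to X$, let $E$ be the sum of \emph{all} its exceptional divisors, and put $n=\dim X$. We set
\begin{equation}\label{eq:intro}
\Vol(X,0):=\lim_{m\to\infty}\frac{n!}{m^n}\,
\ell\left(\frac{H^0\big(X_\pi\setminus\pi^{-1}(0),\,m(K_{X_\pi}+E)\big)}{H^0\big(X_\pi,\,m(K_{X_\pi}+E)\big)}\right),
\end{equation}
where $\ell$ denotes length. Thus we count the pluricanonical forms that have logarithmic poles over $X\setminus\{0\}$, modulo those that also have logarithmic poles over $0$.

The proof of monotonicity in \cite{BdFF} rests on an inequality between log-discrepancy $b$-divisors. In the $\Q$-Gorenstein case this amounts to comparing the multiplicities of two filtrations, one contained in the other. For non-isolated singularities, the role of the multiplicity in \eqref{eq:intro} is taken by an $\ep$-multiplicity in the sense of \cite{UV}, and $\ep$-multiplicities are not monotone under inclusion. We compare the forms themselves instead. Pull-back preserves the numerator in \eqref{eq:intro}, the trace preserves the conditions imposed over $0$, and these two facts together give (i).

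Theorem~C needs a different argument when $\Vol(Y,0)=0$. In that case $K_Y$ is not numerically Cartier, and its pull-back lies in a finite dimensional space of divisor classes on $X$. We use this to show that the pull-back of the maximal ideal of $Y$ is comparable to a power of the maximal ideal of $X$, uniformly in $\phi$. A negative log discrepancy on $Y$ then bounds the exponent.
$$
***
$$
The closest earlier work is that of Fulger \cite{Ful}. He introduced the local volume of a Cartier divisor over an arbitrary closed point of a normal variety, and studied its behavior under finite morphisms. He applied it to isolated singularities, where the lengths in \eqref{eq:intro} are the log-plurigenera of Morales \cite{Mora}. Formula \eqref{eq:intro} is an instance of his local volume, and the existence of the limit follows from a theorem of Cutkosky \cite{Cut}. Y.~Zhang \cite{Zha} computed $\VolB$ on the lc modification in the $\Q$-Gorenstein case, and observed that his formula only requires the non-lc locus to be isolated. Wahl defined a volume for surface pairs in \cite{Wahl2}. Yoshikawa \cite{Yos} studied the singularities of non-$\Q$-Gorenstein varieties with a polarized endomorphism.

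We leave two questions open.
\begin{enumerate}
\item Does $\VolB$ have a real-valued extension to all normal singularities that satisfies (i), if one gives up (iv)?
\item Does Theorem~C hold whenever $0$ is an isolated point of the locus where $Y$ has negative log discrepancies? We prove it when $Y\setminus\{0\}$ is $\Q$-Gorenstein (Theorem~\ref{thm:bound}).
\end{enumerate}
$$
***
$$
The paper is organized as follows. In \S\ref{sec:forms} we describe logarithmic pluricanonical forms in terms of valuations. The volume is defined in \S\ref{sec:volume}, where we also determine when it vanishes. In \S\ref{sec:finite} we prove the monotonicity inequality and analyze the equality case. The comparison with $\VolB$ is carried out in \S\ref{sec:compare}, which contains the proofs of Theorems~A and~C. Theorem~B is proved in \S\ref{sec:endo}.

%
%%%%%%%%%%%%%%%%%%%%%%
%

\section{Logarithmic pluricanonical forms}\label{sec:forms}

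Throughout the paper, $X$ and $Y$ are either normal singularities or normal varieties over an algebraically closed field of characteristic zero. In both cases projective log resolutions exist \cite{Tem}, and we refer to \cite{Kol} for canonical divisors and singularities of pairs. If $(X,0)$ is a singularity, we write $\O_X$ for its ring, $\frm_X$ or $\frm$ for the maximal ideal, and $n$ for its dimension.

\subsection{Divisorial valuations}
All the valuations that we use are \emph{divisorial}, i.e.~of the form $t\ord_E$ with $t>0$ and $E$ a prime divisor on a normal proper birational model of $X$. Such a valuation is \emph{exceptional} if its center on $X$ has codimension at least two.

By the theorem of Izumi and Rees, any two divisorial valuations centered at the closed point of a normal singularity are bounded on $\O_X$ by constant multiples of one another \cite{Rees,HS}. Fix $\nu$ centered at $0$. Comparing $\nu$ with the Rees valuations of $\frm$, we obtain $\ep>0$ such that
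\begin{equation}\label{eq:izumi}
w(h)\ge\ep\,\nu(h)\,w(\frm)
\end{equation}
for all nonzero $h\in\O_X$ and all valuations $w$. The ideal $\{\nu\ge t\}$ therefore lies in the integral closure of $\frm^{\lfloor\ep t\rfloor}$. Hence there is $c>0$ with
\begin{equation}\label{eq:colength}
\ell\big(\O_X/\{\nu\ge t\}\big)\ge c\,t^n\qquad\text{for }t\gg0.
\end{equation}

Let now $\phi\colon X\to Y$ be finite. A valuation $w$ on $X$ restricts to a valuation $\phi_*w$ on $Y$, whose center has the same codimension as that of $w$. Each valuation $\nu$ on $Y$ has a finite nonzero number of extensions to $X$. If $T^d+c_1T^{d-1}+\dots+c_d$ is the characteristic polynomial of a rational function $h$ on $X$ over the function field of $Y$, then its Newton polygon gives
\begin{equation}\label{eq:charpoly}
\min_{\phi_*w=\nu}w(h)=\min_i\tfrac1i\,\nu(c_i).
\end{equation}
In particular $\nu(\Tr h)\ge\min_{\phi_*w=\nu}w(h)$.

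\subsection{Pairs and finite morphisms}
A \emph{pair} $(X,\D)$ consists of $X$ and a $\Q$-divisor $\D$ with coefficients in $[0,1]$. We do not assume that $K_X+\D$ is $\Q$-Cartier.

The choice of $K_X$ determines a canonical divisor $K_{X_\pi}$ on every model $X_\pi$. We define two homogeneous functions $a_X$ and $b_X$ on valuations as follows. For a prime divisor $E\subset X_\pi$,
$$
a_X(\ord_E):=\ord_E(K_{X_\pi})+1,
$$
$$
b_X(\ord_E):=
\begin{cases}
a_X(\ord_E)&\text{if $E$ is exceptional,}\\
\ord_E(K_X+\D)&\text{otherwise.}
\end{cases}
$$

When $\phi\colon X\to Y$ is finite, we choose canonical divisors so that $K_X-\phi^*K_Y$ is the usual ramification divisor. An extension of discrete valuation rings of index $r$ and residue characteristic zero has different of order $r-1$. This gives
\begin{equation}\label{eq:hurwitz}
a_X(w)=a_Y(\phi_*w)
\end{equation}
for all $w$ (cf.~\cite[\S3.1]{BdFF}).

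We say that $\phi\colon(X,\D_X)\to(Y,\D_Y)$ is a \emph{finite morphism of pairs} if
$$
R_\phi:=K_X+\D_X-\phi^*(K_Y+\D_Y)
$$
is effective. This is automatic if $\D_Y=0$. By \eqref{eq:hurwitz} we then have
\begin{equation}\label{eq:b}
b_X(w)-b_Y(\phi_*w)=
\begin{cases}
0&\text{if $w$ is exceptional,}\\
w(R_\phi)\ge0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Two graded sequences}
Let $(X,\D)$ be a pair and $m\ge0$ an integer. We say that a rational function $h$ is \emph{$m$-logarithmic at $\nu$} if
$$
\nu(h)+m\,b_X(\nu)\ge0.
$$
For an exceptional $\nu$, this means that the $m$-canonical form corresponding to $h$ has at most a logarithmic pole along $\nu$.

\begin{defi}
Suppose that $(X,0)$ is a singularity. We denote by $I_m(X)$ the $\O_X$-module of rational functions that are $m$-logarithmic at every valuation. We denote by $J_m(X)\supset I_m(X)$ the module of those that are $m$-logarithmic at every valuation not centered at $0$.
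\end{defi}

Both are graded sequences of nonzero fractional ideals. Adding $\dv(f)$ to $K_X$ multiplies $I_m$ and $J_m$ by $f^{-m}$. So, up to isomorphism, the module
$$
Q_m(X):=J_m(X)/I_m(X)
$$
does not depend on the choice of $K_X$.

\begin{lem}\label{lem:model}
Let $\pi\colon W\to X$ be a projective birational morphism with $W$ normal. Let $\D_W$ be the sum of the strict transform of $\D$ and the reduced exceptional divisor, and set $H:=K_W+\D_W$. If $(W,\D_W)$ is lc, then
$$
I_m(X)=H^0(W,\lfloor mH\rfloor),\qquad
J_m(X)=H^0(W\setminus\pi^{-1}(0),\lfloor mH\rfloor).
$$
\end{lem}

\begin{proof}
If the center of $\nu$ on $W$ is a divisor, then $b_X(\nu)=\nu(H)$. Otherwise $\nu$ is exceptional, and $b_X(\nu)-\nu(H)=a_X(\nu)-\nu(H)$ is a log discrepancy of $(W,\D_W)$, which is non-negative. So on any open subset of $W$, the conditions imposed by its prime divisors imply those imposed by all the valuations centered in it.
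\end{proof}

The lemma applies in particular to log resolutions. It also applies to the \emph{lc modification} of $(X,\D)$, which is defined by the further requirement that $H$ be $\pi$-ample. The lc modification is unique if it exists. It does exist when $X$ is a variety and $K_X+\D$ is $\Q$-Cartier \cite[Theorem~1.1]{OX}.

%
%%%%%%%%%%%%%%%%%%%%%%
%

\section{The volume}\label{sec:volume}

In this section $(X,\D)$ is a pair, and $(X,0)$ is a singularity unless otherwise stated. We omit $\D$ from the notation.

\subsection{Definition of the volume}
We use the following theorem of Cutkosky \cite[Theorem~6.1]{Cut}. Let $I_\bullet\subset J_\bullet$ be graded sequences of nonzero ideals in an analytically unramified local domain of dimension $n>0$. If there is $c$ such that $I_m\cap\frm^{cm}=J_m\cap\frm^{cm}$ for all $m$, then $\ell(J_m/I_m)/m^n$ converges.

\begin{lem}\label{lem:growth}
The modules $Q_m=Q_m(X)$ have finite length, and $\ell(Q_m)/m^n$ converges to a real number. For each nonzero $g\in\O_X$, the kernel and the cokernel of multiplication by $g$ on $Q_m$ have length $O(m^{n-1})$.
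\end{lem}

\begin{proof}
Choose $K_X$ with $K_X+\D\le0$, so that $J_m\subset\O_X$. Let $F_1,\dots,F_r$ be the prime divisors contained in the closed fiber of a log resolution. Let $\frq_m\subset\O_X$ be the ideal of functions that are $m$-logarithmic at each $\ord_{F_j}$. By Lemma~\ref{lem:model} we have $I_m=J_m\cap\frq_m$. Moreover $\frq_m\supset\frm^{cm}$ for any positive integer $c\ge\max_j(-b_X(\ord_{F_j}))$. Thus $Q_m$ embeds in $\O_X/\frq_m$, whose length is $O(m^n)$, and Cutkosky's theorem applies.

An endomorphism of a module of finite length has kernel and cokernel of equal length. The kernel of $g$ on $Q_m$ embeds in its kernel on $\O_X/\frq_m$, and the length of the latter is
$$
\ell\big(\O_X/(\frq_m+(g))\big)\le\ell\big(\O_X/(\frm^{cm}+(g))\big)=O(m^{n-1}).\qedhere
$$
\end{proof}

\begin{defi}
The \emph{volume} of $(X,\D)$ at $0$ is
$$
\Vol(X,0):=\lim_{m\to\infty}\frac{n!}{m^n}\,\ell\big(Q_m(X)\big)\in\R_{\ge0}.
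$$
If $X$ is either a singularity or a variety, we set
$$
\Sigma(X):=\{\xi\in X\mid\Vol(X,\xi)>0\}.
$$
\end{defi}

By Lemma~\ref{lem:model} this agrees with \eqref{eq:intro}. The same lemma and flat base change show that the volume is unchanged under ind-\'etale local extensions of $\O_X$, such as henselization.

\subsection{Positivity}
The next result says that $\ell(Q_m)$ either vanishes identically or has maximal growth. For isolated singularities, compare \cite{Ish}.

\begin{prop}\label{prop:positive}
We have $\Vol(X,0)>0$ if and only if $Q_k(X)\ne0$ for some $k\ge1$.
\end{prop}

\begin{proof}
The condition is clearly necessary. Conversely, let $s\in J_k\setminus I_k$. There is then a valuation $\nu$ centered at $0$ with $\eta:=-\nu(s)-k\,b_X(\nu)>0$. For every $l\ge1$, the kernel of the map $\O_X\to Q_{kl}$, $h\mapsto s^lh$, is contained in $\{\nu\ge l\eta\}$. We conclude by \eqref{eq:colength}.
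\end{proof}

\begin{cor}\label{cor:sigma}
Let $X$ be a singularity or a variety.
\begin{enumerate}
\item The set $\Sigma(X)$ is finite.
\item Let $U\subset X$ be open. Suppose that $h$ is $m$-logarithmic at the prime divisors of $U$ and at all valuations centered at points of $\Sigma(X)\cap U$. Then $h$ is $m$-logarithmic at all valuations centered in $U$.
\item If $K_X+\D$ is $\Q$-Cartier, then $\Sigma(X)=\emptyset$ if and only if $(X,\D)$ is lc.
\end{enumerate}
\end{cor}

\begin{proof}
Fix a log resolution. By Lemma~\ref{lem:model}, each point of $\Sigma(X)$ is the center of one of its exceptional divisors. This proves (1).

Suppose that the conclusion of (2) fails. Among the centers in $U$ of the valuations at which $h$ is not $m$-logarithmic, pick a point $\xi$ of minimal codimension. This codimension is at least two, and $h$ defines a nonzero element of $Q_m(\Spec\O_{X,\xi})$. Then $\xi\in\Sigma(X)$ by Proposition~\ref{prop:positive}, which contradicts the assumption on $h$.

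For (3) we may work locally and assume that $m(K_X+\D)=-\dv(h)$ with $m\ge1$. For an exceptional $\nu$, the number $\nu(h)+m\,b_X(\nu)$ is $m$ times the log discrepancy of $\nu$. If $\Sigma(X)=\emptyset$, it is non-negative by (2), so the pair is lc. If the pair is lc, then Lemma~\ref{lem:model} with $W=X$ and normality show that the modules $Q_k$ vanish at every point.
\end{proof}

\begin{prop}\label{prop:lcmod}
Suppose that $(X,\D)$ has an lc modification $\mu\colon W\to X$. Then $\Vol(X,0)>0$ if and only if $\mu^{-1}(0)$ contains a divisor.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:model} to $\mu$. If the closed fiber contains no divisor, then $J_m=I_m$ for all $m$, because $W$ is normal.

Suppose that it contains a prime divisor $F$. Since $H$ is ample, the coherent sheaf $\O_W(kH+F)$ is globally generated when $k$ is large and divisible. A section that generates it at the generic point of $F$ lies in $J_k$ but not in $I_k$, and Proposition~\ref{prop:positive} applies.
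\end{proof}

In other words, $\Sigma(X)$ is the set of centers of the exceptional divisors of the lc modification.

\subsection{Cone singularities}
Let $V$ be a normal projective variety of positive dimension with an ample line bundle $L$. Let $X=C(V,L):=\Spec\bigoplus_{j\ge0}H^0(V,jL)$, and take $\D=0$. Fix a log resolution $V'\to V$ with reduced exceptional divisor $E$.

\begin{prop}\label{prop:cone}
At the vertex of $X$ we have
$$
Q_m(X)\simeq\bigoplus_{j\ge1}H^0\big(V',m(K_{V'}+E)-jL\big).
$$
In particular, $\Vol(X,0)>0$ if and only if $K_{V'}+E$ is big.
\end{prop}

\begin{proof}
Let $p\colon T\to V'$ be the total space of the pull-back of $L^{-1}$, and let $Z$ be its zero section. Then $T\to X$ is a log resolution with reduced exceptional divisor $Z+p^*E$, and its fiber over the vertex is $Z$. We have $K_T+Z+p^*E\sim p^*(K_{V'}+E)$.

The sections of the $m$-th multiple of this divisor over $T\setminus Z$ form the space $\bigoplus_{j\in\Z}H^0(V',m(K_{V'}+E)+jL)$. Those that extend to $T$ are given by the summands with $j\ge0$. This proves the formula. Since $L$ is big on $V'$, the last assertion follows from Proposition~\ref{prop:positive} and Kodaira's lemma.
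\end{proof}

\begin{eg}\label{eg:monoid}
Let $V\subset\P^3$ be the surface $u\,g_d+g_{d+1}=0$ of the introduction, with $L=\O_V(1)$. Its only singularity is an ordinary $d$-fold point. Blowing up this point gives a surface $V'$, which is also the blow-up of $\P^2$ at the $d(d+1)$ points $g_d=g_{d+1}=0$.

Let $\Lambda$ be the pull-back of a line and let $G$ be the sum of the exceptional curves of $V'\to\P^2$. Then $E\sim d\Lambda-G$, so $L\sim(d+1)\Lambda-G$ and $K_{V'}+E\sim(d-3)\Lambda$. It follows that
$$
\ell(Q_m)=\sum_{j\ge1}h^0\big(\P^2,\O(m(d-3)-j(d+1))\big),
$$
and $\Vol(X,0)=(d-3)^3/(d+1)$. Here $\Sigma(X)$ consists of the origin and the generic point of the $u$-axis.
\end{eg}

%
%%%%%%%%%%%%%%%%%%%%%%
%

\section{Finite morphisms}\label{sec:finite}

\subsection{Monotonicity}

\begin{thm}\label{thm:monotone}
Let $\phi\colon(X,\D_X)\to(Y,\D_Y)$ be a finite morphism of pairs, where $(X,0)$ and $(Y,0)$ are normal singularities. Then
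$$
\Vol(X,0)\ge e(\phi)\Vol(Y,0),
$$
with equality if $R_\phi=0$. More precisely, let $P_m\subset J_m(X)$ be the $\O_X$-submodule generated by $I_m(X)$ and $J_m(Y)$. Then
\begin{equation}\label{eq:defect}
\Vol(X,0)-e(\phi)\Vol(Y,0)=\lim_{m\to\infty}\frac{n!}{m^n}\,\ell\big(J_m(X)/P_m\big).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:b} we have $J_m(Y)\subset J_m(X)$ and $I_m(Y)\subset I_m(X)$. Let $d$ be the degree of $\phi$, and choose a basis $z_1,\dots,z_d\in\O_X$ of the function field of $X$ over that of $Y$. Let $z_1^*,\dots,z_d^*$ be the dual basis for the trace form, and pick a nonzero $g\in\O_Y$ with $gz_i^*\in\O_X$ for all $i$. Consider the $\O_Y$-linear map
$$
\alpha_m\colon Q_m(Y)^{\oplus d}\to P_m/I_m(X),\qquad(h_i)\mapsto\sum_ih_iz_i.
$$
We claim that its kernel and cokernel are killed by $g$.

Suppose that $h_i\in J_m(Y)$ and that $h:=\sum h_iz_i$ lies in $I_m(X)$. We have $gh_i=\Tr(gz_i^*h)$. If $\nu$ is centered at $0\in Y$, then all its extensions are exceptional, so \eqref{eq:charpoly} and \eqref{eq:b} give
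$$
\nu(gh_i)\ge\min_{\phi_*w=\nu}w(h)\ge-m\,b_Y(\nu).
$$
As $gh_i$ also belongs to $J_m(Y)$, it belongs to $I_m(Y)$. This proves the claim for the kernel. For the cokernel, observe that every $f\in\O_X$ satisfies
$$
gf=\sum_i\Tr(gz_i^*f)\,z_i\in\sum_i\O_Yz_i.
$$

By Lemma~\ref{lem:growth} applied to $Y$, the kernel of $\alpha_m$ has length $O(m^{n-1})$. Set $M:=P_m/I_m(X)\subset Q_m(X)$. The cokernel of $\alpha_m$ is a quotient of $M/gM$, which has the same length as the kernel of $g$ on $M$. This is $O(m^{n-1})$ by Lemma~\ref{lem:growth} applied to $X$. Lengths over $\O_Y$ and over $\O_X$ differ by the residue degree, so
$$
\ell_{\O_X}\big(P_m/I_m(X)\big)=e(\phi)\,\ell_{\O_Y}\big(Q_m(Y)\big)+O(m^{n-1}).
$$
This proves \eqref{eq:defect}, and with it the inequality.

Assume finally that $R_\phi=0$, so that $b_X(w)=b_Y(\phi_*w)$ for all $w$. If $h\in J_m(X)$, then $\Tr(gz_i^*h)\in J_m(Y)$ by \eqref{eq:charpoly}, and hence $gh\in P_m$. Thus $J_m(X)/P_m$ is a quotient of $Q_m(X)/gQ_m(X)$, and the right-hand side of \eqref{eq:defect} vanishes by Lemma~\ref{lem:growth}.
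\end{proof}

\begin{rmk}
By \cite[Theorem~1.1]{Zha}, the volume of a non-lc Gorenstein isolated complex singularity is at least a constant $c_n>0$ that depends only on the dimension. So a finite morphism from an arbitrary normal singularity $(X,0)$ onto any singularity of this kind satisfies $e(\phi)\le\Vol(X,0)/c_n$.
\end{rmk}

\subsection{The equality case}
Let $\phi\colon(X,\D_X)\to(Y,\D_Y)$ be a finite morphism of pairs, between singularities or between varieties. For each $\xi\in X$, the induced morphism of henselizations at $\xi$ and $\phi(\xi)$ is finite. Theorem~\ref{thm:monotone} therefore gives
\begin{equation}\label{eq:pointwise}
\Vol(X,\xi)\ge e_\xi(\phi)\Vol(Y,\phi(\xi)).
\end{equation}
In particular
\begin{equation}\label{eq:preimage}
\phi^{-1}(\Sigma(Y))\subset\Sigma(X).
\end{equation}

\begin{thm}\label{thm:equality}
Assume that $R_\phi$ is $\Q$-Cartier. Then \eqref{eq:pointwise} is an equality for every $\xi\in X$ if and only if $\Supp R_\phi$ contains no point of $\Sigma(X)$.
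\end{thm}

\begin{proof}
Equality holds outside $\Supp R_\phi$ by Theorem~\ref{thm:monotone}. It holds outside $\Sigma(X)$ because both sides vanish there. So the condition is sufficient.

Suppose now that $\Sigma(X)\cap\Supp R_\phi$ is non-empty, and pick a point of minimal codimension in it. We show that the inequality is strict at that point. After henselizing we may assume that $(X,0)$ and $(Y,0)$ are singularities and that $\Sigma(X)\cap\Supp R_\phi=\{0\}$. Write $kR_\phi=\dv(r)$ with $k\ge1$ and $r\in\frm_X$.

\smallskip
{\bf Step 1}. We claim that
\begin{equation}\label{eq:divisible}
J_m(Y)\subset r^{m/k}J_m(X)
\end{equation}
whenever $k$ divides $m$. Let $h\in J_m(Y)$. By \eqref{eq:b}, the function $h/r^{m/k}$ is $m$-logarithmic at every prime divisor of $X$. It is also $m$-logarithmic at the valuations centered at points of $\Sigma(X)\setminus\{0\}$, since $h\in J_m(X)$ and $r$ is a unit at those points. The claim follows from Corollary~\ref{cor:sigma}\,(2), applied with $U=X\setminus\{0\}$.

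\smallskip
{\bf Step 2}. Given a valuation $\nu$ centered at $0\in X$, write $p_m(h):=-\nu(h)-m\,b_X(\nu)$ and
$$
\tau:=\sup\{p_m(h)/m\mid m\ge1,\ 0\ne h\in J_m(X)\}.
$$
This number is finite, as one sees by choosing $K_X$ so that $J_m(X)\subset\O_X$. Since $\Vol(X,0)>0$, we can choose $\nu$ with $\tau>0$. Put $\eta:=\min\{\tau,\nu(r)/k\}>0$.

Let $m$ be divisible by $k$. We have $p_m\le0$ on $I_m(X)$, and $p_m\le m(\tau-\nu(r)/k)$ on $J_m(Y)$ by \eqref{eq:divisible}. Therefore
$$
p_m\le m(\tau-\eta)\quad\text{on }P_m.
$$
Pick $s\in J_j(X)$ with $p_j(s)\ge j(\tau-\eta/2)$. Replacing $s$ by a power, we may assume that $k$ divides $j$. If $h\in\O_X$ and $s^lh\in P_{jl}$, then $\nu(h)\ge jl\eta/2$. By \eqref{eq:colength}, the length of $J_{jl}(X)/P_{jl}$ is thus at least a positive constant times $l^n$ for large $l$. Hence the right-hand side of \eqref{eq:defect} is positive.
\end{proof}

For isolated $\Q$-Gorenstein singularities, this gives a converse to the equality statement of \cite[Theorem~A\,(i)]{BdFF}: if equality holds, then either $X$ is lc or $\phi$ is \'etale in codimension one.

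%
%%%%%%%%%%%%%%%%%%%%%%
%

\section{Comparison with the volume of Boucksom, de Fernex and Favre}\label{sec:compare}

In this section all boundaries are zero.

\subsection{Isolated singularities}
Let $(X,0)$ be a normal isolated complex singularity. Take a log resolution that is an isomorphism outside $0$. Then Lemma~\ref{lem:model} shows that $\ell(Q_m(X))$ is the $m$-th log-plurigenus of \cite{Mora}, so $\Vol(X,0)$ is Fulger's volume. The latter is Wahl's characteristic number when $n=2$ \cite{Wahl}, and it equals $\VolB(X,0)$ when $X$ is $\Q$-Gorenstein \cite[\S5.2]{BdFF}.

\begin{proof}[Proof of Theorem~A]
The volume is a real number by Lemma~\ref{lem:growth}, and we have just checked (ii). Parts (i), (iii) and (iv) follow from Theorem~\ref{thm:monotone}, Corollary~\ref{cor:sigma} and Proposition~\ref{prop:lcmod} respectively.
\end{proof}

The next example shows that the $\Q$-Gorenstein assumption in (ii) cannot be dropped, whatever definition of the volume one adopts.

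\begin{eg}\label{eg:obstruction}
Let $C$ be a smooth projective curve of genus at least two, and let $L:=K_C\boxtimes\O(1)$ on $C\times\P^2$. Fix a large integer $k$ and set $Y:=C(C\times\P^2,kL)$. This is a normal isolated singularity. Since $-K_{C\times\P^2}$ is not pseudoeffective, we have $\VolB(Y,0)>0$ by \cite[\S4.5]{BdFF}.

Let $S\to\P^2$ be the double cover branched along eight distinct concurrent lines. The surface $S$ is normal and Gorenstein, and $K_S$ is the pull-back of $\O(1)$. So $L$ pulls back to the canonical bundle of $V:=C\times S$. The cone $X:=C(V,kK_V)$ is therefore $\Q$-Gorenstein, and it is a double cover of $Y$.

The minimal resolution $S'$ of $S$ is a $\P^1$-bundle over a curve of genus three, and its exceptional curve is a section. On $V'=C\times S'$, the divisor $K_{V'}+E$ thus has degree $-1$ on a covering family of curves, and it is not big. By Propositions~\ref{prop:cone} and~\ref{prop:lcmod}, the lc modification of $X$ contracts no divisor to the vertex. Any non-negative invariant satisfying (i) and (iv) of Theorem~A must then vanish on $(X,0)$, and hence on $(Y,0)$.
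\end{eg}

\subsection{Defect functions}
We recall some notions from \cite[\S\S2--3]{BdFF}, written in terms of valuations. Let $(X,0)$ be a normal singularity. For a $\Q$-divisor $D$ on $X$, we put
$$
\sigma_\nu(D):=\inf_m\tfrac1m\,\nu(\O_X(mD)),\qquad
\delta_D(\nu):=\sigma_\nu(D)+\sigma_\nu(-D),
$$
where $m\ge1$ ranges over the integers for which $mD$ is integral. In the notation of \cite{BdFF} we have $\sigma_\nu(D)=-\nu(\Env_X(D))$.

The function $\sigma_\nu$ is subadditive, positively homogeneous and non-increasing. Hence $D\mapsto\delta_D(\nu)$ is a seminorm, and it vanishes on principal divisors. Its value is the infimum of $\nu(st)/m$ over all $m$ and all nonzero $s\in\O_X(mD)$ and $t\in\O_X(-mD)$.

Suppose that $D$ is $\Q$-Cartier outside $0$. Then $\O_X(mD)\cdot\O_X(-mD)$ contains a power of $\frm$ for some $m$, so there is a constant $C_D$ such that
\begin{equation}\label{eq:upper}
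\delta_D(w)\le C_D\,w(\frm)\quad\text{for all }w.
\end{equation}

The \emph{log discrepancy} of $\nu$ is
$$
A_X(\nu):=a_X(\nu)-\sigma_\nu(-K_X).
$$
For an isolated complex singularity, $\VolB(X,0)>0$ if and only if $A_X$ takes a negative value \cite[Proposition~4.19]{BdFF}.

If $\phi\colon(X,0)\to(Y,0)$ is finite and $D$ is a $\Q$-divisor on $Y$, then
\begin{equation}\label{eq:pull}
\sigma_w(\phi^*D)=\sigma_{\phi_*w}(D).
\end{equation}
One inequality comes from the inclusion $\O_Y(mD)\subset\O_X(m\phi^*D)$. The other follows from \eqref{eq:charpoly}, because the $i$-th coefficient of the characteristic polynomial of an element of $\O_X(m\phi^*D)$ lies in $\O_Y(imD)$. Since $K_X\ge\phi^*K_Y$, we deduce from \eqref{eq:pull} and \eqref{eq:hurwitz} that
\begin{equation}\label{eq:A}
A_X(w)\le A_Y(\phi_*w).
\end{equation}

The main point in the proof of Theorem~C is that the constant in \eqref{eq:upper} is controlled by a single value of $\delta_D$. To see this we use the space of Weil divisors modulo numerically Cartier ones, which was studied in \cite{BdFFU}.

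\begin{lem}\label{lem:uniform}
Let $\nu_0$ be a valuation centered at $0\in X$. There is a constant $C$ such that
$$
\delta_D(w)\le C\,\delta_D(\nu_0)\,w(\frm)
$$
for all valuations $w$ and all $\Q$-divisors $D$ that are $\Q$-Cartier outside $0$.
\end{lem}

\begin{proof}
Fix a projective resolution $\pi\colon X_\pi\to X$ whose closed fiber is a simple normal crossing divisor $\bigcup F_j$, and fix an ample divisor $H$ on $X_\pi$. Consider the $\Q$-divisors on $X_\pi$, modulo the exceptional ones and those that are numerically trivial on every $F_j$. They form a finite dimensional $\Q$-vector space $N$. Choose a norm on $N\otimes\R$. For a $\Q$-divisor $D$ on $X$, let $[D]\in N$ be the class of its strict transform. This class is zero when $D$ is principal. The constants $C_i$ below do not depend on $D$.

\smallskip
{\bf Step 1}. We show that $\|[D]\|\le C_1\delta_D(\nu_0)$. Let $s\in\O_X(mD)$ and $t\in\O_X(-mD)$ be nonzero. We have $0\le mD+\dv(s)\le\dv(st)$. So if $G$ is the strict transform of $mD+\dv(s)$, we can write
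$$
\pi^*\dv(st)=G+G'+\sum_jc_jF_j,
$$
where $G'$ is effective and contains no $F_j$. By Izumi's theorem, $0\le c_j\le C_2\nu_0(st)$.

The divisors $G$ and $G'$ restrict to effective divisors on each $F_i$, and their sum is numerically equivalent to $-\sum c_jF_j$. Hence the $H$-degree of $G|_{F_i}$ is at most $C_3\nu_0(st)$. On a smooth projective variety, the norm of the numerical class of an effective divisor is bounded by a constant times its degree. Therefore $m\|[D]\|\le C_1\nu_0(st)$. It remains to take the infimum over $m$, $s$ and $t$.

\smallskip
{\bf Step 2}. We show that $\delta_D=0$ if $[D]=0$. In this case $D=\pi_*D'$ for a $\Q$-divisor $D'$ that is numerically trivial on the closed fiber. For each $m\ge1$ the divisors $H\pm mD'$ are ample, so
$$
\sigma_w(\pi_*H\pm mD)\le-w(H\pm mD').
$$
Adding these two inequalities and using subadditivity, we get
$$
m\,\delta_D(w)\le2\sigma_w(-\pi_*H)-2w(H).
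$$
Letting $m\to\infty$ gives $\delta_D(w)=0$.

\smallskip
{\bf Step 3}. The classes of the divisors that are $\Q$-Cartier outside $0$ form a subspace of $N$. Choose such divisors $D_1,\dots,D_r$ whose classes are a basis of this subspace. If $[D]=\sum t_i[D_i]$, then $|t_i|\le C_4\delta_D(\nu_0)$ by Step~1, and $\delta_D\le\sum|t_i|\delta_{D_i}$ by Step~2. We conclude by applying \eqref{eq:upper} to each $D_i$.
\end{proof}

\subsection{Proof of Theorem~C}
By \cite[Proposition~4.19]{BdFF}, Theorem~C is a special case of the following result.

\begin{thm}\label{thm:bound}
Let $(X,0)$ and $(Y,0)$ be normal singularities. Assume that $Y\setminus\{0\}$ is $\Q$-Gorenstein and lc, and that $A_Y$ takes a negative value. Then $e(\phi)$ is bounded as $\phi$ ranges over the finite morphisms $(X,0)\to(Y,0)$.
\end{thm}

\begin{proof}
Fix a valuation $\nu$ with $A_Y(\nu)=-1$. It is necessarily centered at $0$. Write $\delta:=\delta_{K_Y}$.

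Suppose first that $\delta(\nu)=0$. Then $a_Y(\nu)+\sigma_\nu(K_Y)=-1$. For a suitable $k$, with $kK_Y$ Cartier outside $0$, some $s\in\O_Y(kK_Y)$ therefore fails to be $k$-logarithmic at $\nu$. Since $Y\setminus\{0\}$ is lc, $s$ belongs to $J_k(Y)$. So $\Vol(Y,0)>0$ by Proposition~\ref{prop:positive}, and Theorem~\ref{thm:monotone} gives $e(\phi)\le\Vol(X,0)/\Vol(Y,0)$.

From now on we assume that $\delta(\nu)>0$. Let $\phi$ be a finite morphism, and set $\mathfrak a:=\frm_Y\O_X$. The constants below do not depend on $\phi$.

\smallskip
{\bf Step 1}. We bound the value of $\mathfrak a$ at each fixed valuation. Pick nonzero elements $s\in\O_X(-K_X)$ and $t\in I_1(X)$, and let $h:=st\in\O_X$. The function $h$ can be chosen independently of $\phi$, since a change of $K_X$ multiplies the two modules by inverse factors. For every $w$ we have $a_X(w)\ge b_X(w)\ge-w(t)$ and $\sigma_w(-K_X)\le w(s)$. Thus
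$$
A_X(w)\ge-w(h).
$$
By \eqref{eq:A}, it follows that $w(h)\ge1$ for every extension $w$ of $\nu$.

Let $c_i\in\O_Y$ be the coefficients of the characteristic polynomial of $h$. By \eqref{eq:charpoly} we have $\nu(c_i)\ge i$. By \eqref{eq:izumi} there is $\ep>0$, depending only on $\nu$, such that $\nu'(c_i)\ge\ep\,i\,\nu'(\frm_Y)$ for all valuations $\nu'$ on $Y$. Applying \eqref{eq:charpoly} once more, we obtain
\begin{equation}\label{eq:step1}
w(h)\ge\ep\,w(\mathfrak a)\quad\text{for all }w.
\end{equation}

\smallskip
{\bf Step 2}. We compare $\mathfrak a$ with a power of $\frm_X$. Since $\delta(\nu)>0$, the inequalities \eqref{eq:izumi} and \eqref{eq:upper} yield a constant $C_1$ such that
$$
C_1^{-1}\nu'(\frm_Y)\le\delta(\nu')\le C_1\nu'(\frm_Y)
$$
for all $\nu'$. The divisor $D:=\phi^*K_Y$ is $\Q$-Cartier outside $0$, and $\delta_D(w)=\delta(\phi_*w)$ by \eqref{eq:pull}. Fix $\nu_0$ and $C$ as in Lemma~\ref{lem:uniform}. For every $w$ we get
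$$
w(\mathfrak a)\le C_1\delta_D(w)\le CC_1\,\delta_D(\nu_0)\,w(\frm_X)\le CC_1^2\,\nu_0(\mathfrak a)\,w(\frm_X).
$$
Choose a positive integer $q\ge CC_1^2\nu_0(h)/\ep$. By \eqref{eq:step1} we have $w(\mathfrak a)\le q\,w(\frm_X)$ for all $w$, so $\frm_X^q$ lies in the integral closure of $\mathfrak a$. Taking Hilbert--Samuel multiplicities, we conclude that
$$
e(\phi)\mult(\frm_Y)=\mult(\mathfrak a)\le q^n\mult(\frm_X).\qedhere
$$
\end{proof}

%
%%%%%%%%%%%%%%%%%%%%%%
%

\section{Endomorphisms}\label{sec:endo}

\subsection{Points of positive volume}
The results of this subsection need no $\Q$-Cartier assumption on $X$.

\begin{prop}\label{prop:endo}
Let $\phi\colon(X,\D)\to(X,\D)$ be a finite endomorphism of a pair, where $X$ is a singularity or a variety. Then $\phi^{-1}(\Sigma(X))=\Sigma(X)$, the map $\phi$ permutes this set, and $\phi$ is \'etale at each of its points. Moreover, \eqref{eq:pointwise} is an equality for every $\xi\in X$.
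\end{prop}

\begin{proof}
The set $\Sigma:=\Sigma(X)$ is finite. It contains $\phi^{-1}(\Sigma)$ by \eqref{eq:preimage}, and $\phi^{-1}(\Sigma)$ maps onto $\Sigma$. Hence $\phi^{-1}(\Sigma)=\Sigma$ and $\phi$ permutes $\Sigma$.

The integer $e_\xi(\phi)$ is the degree of $\O^h_{X,\xi}$ over the finite \'etale extension of $\O^h_{X,\phi(\xi)}$ that has the same residue field as $\O^h_{X,\xi}$. By normality, it equals $1$ if and only if $\phi$ is \'etale at $\xi$.

Now multiply the inequalities \eqref{eq:pointwise} over all $\xi\in\Sigma$. The volumes cancel, and we are left with $\prod_{\xi\in\Sigma}e_\xi(\phi)\le1$. So every factor is $1$, and each of these inequalities is an equality. For $\xi\notin\Sigma$, both sides of \eqref{eq:pointwise} are zero.
\end{proof}

\begin{cor}\label{cor:germ}
Let $(X,0)$ be a normal singularity with a finite endomorphism $\phi$ such that $e(\phi)>1$. Let $(X,0)\to(Y,0)$ be a finite morphism, for instance the identity. Then $\Vol(Y,0)=0$. If $(Y,0)$ is an isolated complex singularity, then $\VolB(Y,0)=0$ as well.
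\end{cor}

\begin{proof}
Composing with the iterates of $\phi$ gives finite morphisms $X\to Y$ with $e$ arbitrarily large. Apply Theorems~A and~C.
\end{proof}

For example, the germ of Example~\ref{eg:monoid} has no non-invertible finite holomorphic endomorphism. The same is true of every normal germ that covers it finitely.

\subsection{Proof of Theorem~B}
If $K_X+\D$ is $\Q$-Cartier and $\mu\colon W\to X$ is the lc modification of $(X,\D)$, we write $A_{W/X}:=K_W+\D_W-\mu^*(K_X+\D)$. This divisor is $\mu$-exceptional and $\mu$-ample.

\begin{prop}\label{prop:lift}
Let $\phi\colon(X,\D_X)\to(Y,\D_Y)$ be a finite morphism of pairs, where $X$ and $Y$ are varieties and both $K_X+\D_X$ and $K_Y+\D_Y$ are $\Q$-Cartier. Let $W_X$ and $W_Y$ be the lc modifications. Then $\Supp R_\phi$ contains no point of $\Sigma(X)$ if and only if $\phi$ lifts to a finite morphism $\psi\colon W_X\to W_Y$ with $\psi^*A_{W_Y/Y}=A_{W_X/X}$.
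\end{prop}

\begin{proof}
Let $W'$ be the normalization of $W_Y$ in the function field of $X$. It comes with a finite morphism $\psi\colon W'\to W_Y$ and a projective birational morphism $W'\to X$. The divisor $A':=\psi^*A_{W_Y/Y}$ is exceptional and ample over $X$.

Assume that $U:=X\setminus\Supp R_\phi$ contains $\Sigma(X)$. By \eqref{eq:b}, over $U$ we have
$$
K_{W'}+\D_{W'}=\psi^*(K_{W_Y}+\D_{W_Y}).
$$
This divisor is relatively ample, and $(W',\D_{W'})$ is lc over $U$ by \eqref{eq:hurwitz}. By uniqueness of the lc modification, the birational map $W'\dashrightarrow W_X$ is an isomorphism over $U$, and there it identifies $A'$ with $A_{W_X/X}$.

By Proposition~\ref{prop:lcmod}, the exceptional divisors of $W_X\to X$ have their centers in $\Sigma(X)\subset U$. Each exceptional divisor of $W'\to X$ maps onto an exceptional divisor of $W_Y\to Y$. Its center therefore lies in $\phi^{-1}(\Sigma(Y))$, which is contained in $U$ by \eqref{eq:preimage}. It follows that $W'\dashrightarrow W_X$ is an isomorphism in codimension one over all of $X$, and that it takes $A'$ to $A_{W_X/X}$. Both divisors are ample over $X$, so $W'$ and $W_X$ are the relative $\mathrm{Proj}$ of the same algebra. Thus $W'=W_X$, and $\psi$ is the required lift.

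Conversely, suppose that the lift exists. Let $w=\ord_E$, where $E$ is an exceptional divisor of $W_X\to X$. By \eqref{eq:hurwitz},
$$
w(R_\phi)=w(\psi^*A_{W_Y/Y})-w(A_{W_X/X})=0.
$$
Since $R_\phi$ is effective and $\Q$-Cartier, its support does not contain the center of $w$. By Proposition~\ref{prop:lcmod}, every point of $\Sigma(X)$ is such a center.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The divisor $R_\phi$ is $\Q$-Cartier, so (a) and (b) are equivalent by Theorem~\ref{thm:equality}. Conditions (b) and (c) are equivalent by Proposition~\ref{prop:lift}. Finally, a finite endomorphism satisfies (a) by Proposition~\ref{prop:endo}.
\end{proof}

\begin{thebibliography}{BdFFU15}

\bibitem[BdFF12]{BdFF}
S. Boucksom, T. de Fernex and C. Favre.
{\it The volume of an isolated singularity.}
Duke Math. J. {\bf 161} (2012), no. 8, 1455--1520.

\bibitem[BdFFU15]{BdFFU}
S. Boucksom, T. de Fernex, C. Favre and S. Urbinati.
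{\it Valuation spaces and multiplier ideals on singular varieties},
in {\it Recent advances in algebraic geometry}, 29--51,
London Math. Soc. Lecture Note Ser. {\bf 417}, Cambridge Univ. Press, 2015.

\bibitem[BH14]{BH}
A. Broustet and A. H\"oring.
{\it Singularities of varieties admitting an endomorphism.}
Math. Ann. {\bf 360} (2014), 439--456.

\bibitem[Cut14]{Cut}
S. D. Cutkosky.
{\it Asymptotic multiplicities of graded families of ideals and linear series.}
Adv. Math. {\bf 264} (2014), 55--113.

\bibitem[Ful13]{Ful}
M. Fulger.
{\it Local volumes of Cartier divisors over normal algebraic varieties.}
Ann. Inst. Fourier {\bf 63} (2013), 1793--1847.

\bibitem[HS01]{HS}
R. H\"ubl and I. Swanson.
{\it Discrete valuations centered on local domains.}
J. Pure Appl. Algebra {\bf 161} (2001), 145--166.

\bibitem[Ish90]{Ish}
S. Ishii.
{\it The asymptotic behaviour of plurigenera for a normal isolated singularity.}
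Math. Ann. {\bf 286} (1990), 803--812.

\bibitem[Kol13]{Kol}
J. Koll\'ar.
{\it Singularities of the minimal model program.}
Cambridge Tracts in Mathematics {\bf 200}, Cambridge Univ. Press, 2013.

\bibitem[Mor87]{Mora}
M. Morales.
{\it Resolution of quasi-homogeneous singularities and plurigenera.}
Compos. Math. {\bf 64} (1987), 311--327.

\bibitem[OX12]{OX}
Y. Odaka and C. Xu.
{\it Log-canonical models of singular pairs and its applications.}
Math. Res. Lett. {\bf 19} (2012), 325--334.

\bibitem[Ree89]{Rees}
D. Rees.
{\it Izumi's theorem},
in {\it Commutative algebra (Berkeley, 1987)}, 407--416,
Math. Sci. Res. Inst. Publ. {\bf 15}, Springer, 1989.

\bibitem[Tem08]{Tem}
M. Temkin.
{\it Desingularization of quasi-excellent schemes in characteristic zero.}
Adv. Math. {\bf 219} (2008), 488--522.

\bibitem[UV11]{UV}
B. Ulrich and J. Validashti.
{\it Numerical criteria for integral dependence.}
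Math. Proc. Cambridge Philos. Soc. {\bf 151} (2011), 95--102.

\bibitem[Wah90]{Wahl}
J. Wahl.
{\it A characteristic number for links of surface singularities.}
J. Amer. Math. Soc. {\bf 3} (1990), no. 3, 625--637.

\bibitem[Wah23]{Wahl2}
J. Wahl.
{\it The volume of a surface or orbifold pair.}
Preprint (2023) {\tt arXiv:2312.14271}.

\bibitem[Yos22]{Yos}
S. Yoshikawa.
{\it Singularities of non-$\Q$-Gorenstein varieties admitting a polarized endomorphism.}
Int. Math. Res. Not. (2022), {\tt arXiv:1811.01795}.

\bibitem[Zha14]{Zha}
Y. Zhang.
{\it On the volume of isolated singularities.}
Compos. Math. {\bf 150} (2014), 1413--1424.

\end{thebibliography}
\end{document}
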